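\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{A Short Proof for Streaming Ellipsoidal Approximation\\ of Symmetric Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarychev, Manoj, and Ovsiankin showed that a symmetric polytope with $rB_2^d\subseteq X\subseteq RB_2^d$ can be approximated by an ellipsoid within a factor of $O(\sqrt{d\log(R/r+1)})$ in one pass over its vertices, provided that $r$ or $R/r$ is known. We prove both cases with one algorithm and one determinant comparison. The algorithm is deterministic, runs in time $O(nd^2)$, and stores $O(d^2)$ numbers.
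\end{abstract}

\section{Introduction}

An ellipsoid $\cE$ is an \emph{$\alpha$-approximation} of an origin-symmetric convex body $X\subset\R^d$ if $\cE/\alpha\subseteq X\subseteq\cE$. By John's theorem \cite{John}, $\alpha=\sqrt d$ is always attainable, and the cube admits nothing better.

\textbf{Streaming Algorithm.} Suppose that the vertices of $X$ arrive one at a time and that there is memory for only a constant number of $d\times d$ matrices. Makarychev, Manoj, and Ovsiankin \cite{MMO22} proved that John's bound can still be matched up to the square root of the logarithm of the aspect ratio. They gave one algorithm for the case where the radius of an inscribed ball is known (the \emph{scale-dependent} setting), and another for the case where only the aspect ratio is known (the \emph{scale-independent} setting). This paper gives a short proof that covers both.

\paragraph{Related Works}
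The proof in \cite{MMO22} uses a potential function to compare the output with each well-conditioned ellipsoid containing $X$, and then shows that the intersection of these ellipsoids is close to $X$. In the scale-independent setting, it also needs a singular value correction, a simulation of that correction by extra points, a summation over geometrically growing scales, and a fast routine for updating an SVD. Manoj \cite[Section 2.5]{Man25} later gave a considerably simpler analysis of the minimum-volume update rule of \cite{MMO22}. It follows the framework of \cite{MMO24}, in which one verifies that each update preserves an inner and an outer ellipsoid and charges the loss in approximation to the growth in volume. We know of no earlier simplification for the scale-independent setting.

Our proof builds on three known ideas.
\begin{itemize}
\item Woodruff and Yasuda \cite{WY22} keep a point when it lies outside the ellipsoid given by the sum of outer products of the points kept so far. They bound the distortion by the square root of the number of kept points. We use their rule. Their bound, $O(\sqrt{d\log(n\kappa^{\mathsf{OL}})})$, depends on the length of the stream and on an online condition number.
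\item Once a fixed multiple of the identity is added to that sum, the kept points can be counted by comparing a determinant with a trace. This is the \emph{elliptical potential count} argument for linear bandits; see \cite[Exercise 19.3]{LS20} and \cite[Lemma 4]{KYJ21}, and \cite{CMP20} for its relative in online row sampling.
\item The multiple of the identity may follow the data. The correction step of \cite{MMO22} likewise puts a data-dependent floor under the semi-axes. Esfandiari et al.\ \cite{EKMWZ24} combine the rule of \cite{WY22} with a data-dependent ridge term for a different problem, subspace approximation.
\end{itemize}
In the scale-dependent setting, our proof amounts to combining the first two ideas. What we add is a ridge term proportional to the trace, together with a single cut of the stream. With these, the same count also settles the scale-independent setting, where the number of kept points is unbounded.

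\subsection{Main Result}

Let $X_t=\conv\{\pm x_1,\dots,\pm x_t\}$ and $X=X_n$. The problem and the theorem below are those of \cite{MMO22}.

\begin{problem}[Streaming Ellipsoidal Approximation]\label{prob:main}
Points $x_1,\dots,x_n\in\R^d$ arrive in order, and $n$ is not announced. After each $x_t$, produce an origin-centered ellipsoid $\cE_t\supseteq X_t$. The last one must also satisfy $\cE_n/\alpha\subseteq X$.
\end{problem}

\begin{theorem}[Main Result]\label{thm:main}
Suppose that $X$ contains a ball of radius $r$ and lies in a ball of radius $R$. A deterministic one-pass algorithm solves Problem~\ref{prob:main} with $\alpha=O(\sqrt{d\log(R/r+1)})$ in each of the following settings:
\begin{enumerate}
\item it is given $r$;
\item it is given $\xi=R/r$, but neither $r$ nor $R$.
\end{enumerate}
It runs in time $O(nd^2)$ and stores $O(d^2)$ numbers.
\end{theorem}

Nothing is lost relative to \cite{MMO22}. Our ellipsoids are nested, as theirs are. Our explicit bound $\alpha^2\le(d+1)(6+8\log_2\xi)$ is below their bound $6+16d+28d\ln\xi$ for item 2, and the running time for that item improves from $O(nd^2\log^2d)$.

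\paragraph{A Proof Sketch of the Main Result.}
The ellipsoid is given by a matrix $S+\lambda I$, where $S$ is the sum of $x_tx_t^T$ over the kept points. Each kept point adds at most $1$ to $\alpha^2$. In item 2 we cannot simply count these points: a stream beginning $3e_1,9e_1,27e_1,\dots$ forces arbitrarily many to be kept. We therefore cut the stream where $\tr S$ passes $dr^2$. The points kept before the cut, however many there are, add at most $d$ to $\alpha^2$ in total. Within $d$ steps after the cut, $\lambda$ is at least $r^2/\xi^2$. From then on each kept point doubles the determinant, while the trace grows only linearly. This can happen only $O(d\log(\xi+1))$ times.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and recalls the linear algebra that we need. Section~\ref{sec:alg} contains the algorithm and the whole proof. Appendix~\ref{app:worst}, which the theorem does not need, makes the time bound hold for each point separately.

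\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation}
We write $B_2^d$ for the Euclidean unit ball and $\preceq$ for the positive semidefinite order. As in \cite{MMO22}, we count arithmetic operations and stored real numbers. Zero points can be skipped, so we assume $x_1\ne0$.

Since $X$ is convex and symmetric, both balls in Theorem~\ref{thm:main} may be centered at the origin. Thus the support function $h(u)=\max_t|\langle x_t,u\rangle|$ of $X$ satisfies $h(u)\ge r$ for every unit vector $u$, and $\|x_t\|\le R$ for every $t$. In both settings we write $\xi=R/r\ge1$.

For $M\succeq0$, let $\cE(M)=M^{1/2}B_2^d$. If $M$ is invertible, then $\cE(M)=\{x:x^TM^{-1}x\le1\}$. The support function of $\cE(M)$ is $\sqrt{u^TMu}$. Hence $M\preceq M'$ implies $\cE(M)\subseteq\cE(M')$, and
\begin{equation}\label{eq:support}
\cE(M)\subseteq\alpha X\quad\Longleftrightarrow\quad u^TMu\le\alpha^2h(u)^2\ \text{ for all unit vectors }u.
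\end{equation}
For $M\succ0$, the matrix determinant lemma and the AM--GM inequality for the eigenvalues give
\begin{equation}\label{eq:det}
\det(M+xx^T)=(1+x^TM^{-1}x)\det M\qquad\text{and}\qquad(\det M)^{1/d}\le\frac{\tr M}{d}.
\end{equation}
Also, $M\preceq M'$ implies $\det M\le\det M'$.

\section{Scale-Dependent and Scale-Independent Algorithm}\label{sec:alg}

In Algorithm~\ref{alg:main}, the two settings differ only in the choice of $\lambda$. Line~\ref{line:ridge} runs once every $d$ steps only to save time.

\begin{algorithm}[ht]
\caption{Streaming Ellipsoidal Approximation}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input}: A stream $x_1,\dots,x_n$, and either $r$ or $\xi$.
\STATE Set $S=0$. Set $\lambda=r^2$ if $r$ is given, and $\lambda=0$ if $\xi$ is given.
\FOR{$t=1,\dots,n$}
\STATE If $x_t\notin\cE(S+\lambda I)$, \emph{keep} $x_t$, that is, add $x_tx_t^T$ to $S$.\label{line:keep}
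\STATE If $\xi$ is given and $t\equiv1\pmod d$, set $\lambda=\tr S/(d\xi^2)$.\label{line:ridge}
\STATE \textbf{Output}: $\cE_t=\cE(S+\lambda I)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:explicit}
In both settings, Algorithm~\ref{alg:main} produces ellipsoids $\cE_1\subseteq\dots\subseteq\cE_n$ with $X_t\subseteq\cE_t$ for all $t$, and
\[
\cE_n\subseteq\sqrt{(d+1)(6+8\log_2\xi)}\cdot X.
\]
It runs in time $O(nd^2)$ and stores $O(d^2)$ numbers.
\end{theorem}

\begin{proof}
Let $S_t$ and $\lambda_t$ be the values after step $t$, and let $M_t=S_t+\lambda_tI$. Both $S_t$ and $\lambda_t$ are nondecreasing. If $\xi$ is given, then $\cE(M_0)=\{0\}$, so $x_1$ is kept and $\lambda_1>0$. In both settings, therefore, $M_t\succ0$ for $t\ge1$.

\paragraph{Runtime and Memory Complexity}
We store $S$, $\lambda$, and, from the time it exists, $(S+\lambda I)^{-1}$. On line~\ref{line:keep}, the test and the Sherman--Morrison update of the inverse take time $O(d^2)$. After line~\ref{line:ridge} sets $\lambda$, we invert from scratch in time $O(d^3)$ and space $O(d^2)$. This happens at most $\lceil n/d\rceil$ times, and $n\ge d$ because $X$ is full-dimensional. The total time is $O(nd^2)$.

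\paragraph{Correctness}
The ellipsoids are nested because $M_{t-1}\preceq M_t$. If $x_t$ is not kept, it already lies in $\cE(M_{t-1})$. If it is kept, then $x_tx_t^T\preceq M_t$, so $x_t\in\cE(x_tx_t^T)\subseteq\cE_t$. By convexity and symmetry, $X_t\subseteq\cE_t$.

For the inner inclusion, let $s\in\{0,\dots,n\}$ be the last time at which $\tr S_s\le dr^2$. Let $k$ be the number of points kept at times $t>s+d$, and put
\[
z=2+k/d.
\]
Lemmas~\ref{lem:approx} and~\ref{lem:count} below complete the proof.

\begin{lemma}\label{lem:approx}
We have $\cE_n\subseteq\sqrt{(d+1)z}\cdot X$ and $\tr M_n\le2dzR^2$.
\end{lemma}
\begin{proof}
At most $d+k$ points are kept after time $s$. For a unit vector $u$, we have $u^TS_su\le\tr S_s\le dr^2$, and so
\begin{align*}
u^TS_nu&\le dr^2+(d+k)\,h(u)^2\le dz\,h(u)^2,\\
\tr S_n&\le dr^2+(d+k)\,R^2\le dzR^2.
\end{align*}
Either $\lambda_n=r^2$ or $\lambda_n\le\tr S_n/(d\xi^2)$, and in both cases $\lambda_n\le zr^2$. Adding $\lambda_nI$ to $S_n$ gives $u^TM_nu\le(d+1)z\,h(u)^2$ and $\tr M_n\le2dzR^2$. Now apply \eqref{eq:support}.
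\end{proof}

\begin{lemma}\label{lem:count}
We have $z\le6+8\log_2\xi$.
\end{lemma}
\begin{proof}
We may assume $z\ge4$. Then $k>0$, so $s+d<n$. We claim that $\lambda_{s+d}\ge r^2/\xi^2$. If $r$ is given, this is clear. If $\xi$ is given, line~\ref{line:ridge} sets $\lambda$ at one of the times $s+1,\dots,s+d$, and at that time $\tr S>dr^2$. Consequently $\det M_{s+d}\ge(r^2/\xi^2)^d$.

The determinant never decreases. A point $x_t$ kept after time $s+d$ has $x_t^TM_{t-1}^{-1}x_t>1$, so by \eqref{eq:det} it at least doubles the determinant. By \eqref{eq:det} again and Lemma~\ref{lem:approx},
\[
2^{k/d}\cdot\frac{r^2}{\xi^2}\ \le\ (\det M_n)^{1/d}\ \le\ \frac{\tr M_n}{d}\ \le\ 2zR^2.
\]
Since $k/d=z-2$, this says that $2^z\le8z\xi^4$. For $z\ge4$ we have $z\le2^{z/2}$. Hence $2^{z/2}\le8\xi^4$, which is the desired bound.
\end{proof}

Substituting Lemma~\ref{lem:count} into Lemma~\ref{lem:approx} proves Theorem~\ref{thm:explicit}.
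\end{proof}

\begin{thebibliography}{EKM{$^+$}24}

\bibitem[CMP20]{CMP20}
M.~B. Cohen, C.~Musco, and J.~Pachocki.
Online row sampling.
\emph{Theory of Computing}, 16, 2020.

\bibitem[EKM{$^+$}24]{EKMWZ24}
H.~Esfandiari, P.~Kacham, V.~Mirrokni, D.~P. Woodruff, and P.~Zhong.
High-dimensional geometric streaming for nearly low rank data.
arXiv:2406.02910, 2024.

\bibitem[Joh48]{John}
F.~John.
Extremum problems with inequalities as subsidiary conditions.
In \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday}, pages 187--204, 1948.

\bibitem[KYJ21]{KYJ21}
Y.~Kim, I.~Yang, and K.-S. Jun.
Improved regret analysis for variance-adaptive linear bandits and horizon-free linear mixture MDPs.
arXiv:2111.03289, 2021.

\bibitem[LS20]{LS20}
T.~Lattimore and C.~Szepesv\'ari.
\emph{Bandit Algorithms}.
Cambridge University Press, 2020.

\bibitem[Man25]{Man25}
N.~S. Manoj.
\emph{A Geometric Approach to Problems in Optimization and Data Science}.
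PhD thesis, Toyota Technological Institute at Chicago, 2025. arXiv:2504.16270.

\bibitem[MMO22]{MMO22}
Y.~Makarychev, N.~S. Manoj, and M.~Ovsiankin.
Streaming algorithms for ellipsoidal approximation of convex polytopes.
In \emph{COLT}, PMLR 178:3070--3093, 2022. arXiv:2206.07250.

\bibitem[MMO24]{MMO24}
Y.~Makarychev, N.~S. Manoj, and M.~Ovsiankin.
Near-optimal streaming ellipsoidal rounding for general convex polytopes.
In \emph{STOC}, 2024. arXiv:2311.09460.

\bibitem[WY22]{WY22}
D.~P. Woodruff and T.~Yasuda.
High-dimensional geometric streaming in polynomial space.
In \emph{FOCS}, 2022. arXiv:2204.03790.

\end{thebibliography}

\appendix

\section{Worst-Case Time per Point}\label{app:worst}

When $\xi$ is given, Algorithm~\ref{alg:main} spends $O(d^2)$ time per point on average. To get this bound for every point, replace $\lambda I$ by a diagonal matrix $D$ and change line~\ref{line:ridge} as follows. At time $1$, set every diagonal entry of $D$ to $\tr S/(d\xi^2)$. At time $t>1$, set only the entry with index $i\equiv t\pmod d$ to the current value of $\tr S/(d\xi^2)$.

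The matrix $M_1$ is a rank-one update of a multiple of the identity, and each later step makes at most two rank-one updates. The inverse is therefore maintained in time $O(d^2)$ per step.

Besides $\lambda_1>0$, the proof of correctness used three properties of $\lambda_tI$, and $D_t$ has all of them. It is nondecreasing. It satisfies $D_n\preceq\frac{\tr S_n}{d\xi^2}I$. Finally, if $s+d\le n$, then $D_{s+d}\succeq\frac{r^2}{\xi^2}I$, because every entry is set at one of the times $s+1,\dots,s+d$. Since also $D_1\succ0$, Theorem~\ref{thm:explicit} holds for this variant with the same constants.

\end{document}
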